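\documentclass[10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\opS}{\mathsf{S}}
\newcommand{\opT}{\mathsf{T}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Free harness: a short construction]{A Short Construction of the Free Quadratic Harness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bryc, Matysiak and Weso\l owski proved that the free quadratic harness exists and is unique. We give a short self-contained proof of their theorem, which uses no orthogonal polynomials and treats all parameters at once. One identity for a Cauchy--Stieltjes transform yields the state space, the Chapman--Kolmogorov equations and the two-sided conditional moments. Uniqueness follows by induction on joint moments, with no assumption on supports.
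\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Following \cite{BMW07}, call a square-integrable process $(X_t)_{t\ge0}$ a quadratic harness with parameters $\eta,\theta,\sigma,\tau,\gamma$ if
\begin{equation}\label{cov}
\E[X_t]=0,\qquad \E[X_sX_t]=\min(s,t),\qquad s,t\ge0,
\end{equation}
and if for $0<s<t<u$
\begin{align}
\E[X_t\mid\F_{s,u}]&=A+Bt,\label{linreg}\\
\Var[X_t\mid\F_{s,u}]&=\frac{(u-t)(t-s)}{u(1+\sigma s)+\tau-\gamma s}\,Q(A,B).\label{condvar}
\end{align}
Here $\F_{s,u}$ is generated by the variables $X_r$ with $r\notin(s,u)$, the random variables
\[
A=\frac{uX_s-sX_u}{u-s},\qquad B=\frac{X_u-X_s}{u-s}
\]
are the intercept and the slope of the chord through $(s,X_s)$ and $(u,X_u)$, and
\[
Q(a,b)=1+\eta a+\theta b+\sigma a^2+\tau b^2-(1-\gamma)ab.
\]
We write $\E_s$ for the conditional expectation given $\F_s$, the $\sigma$-algebra generated by $\{X_r:r\le s\}$.

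A quadratic harness is called free when $\gamma=-\sigma\tau$. For $\sigma\tau<1$ put
\begin{equation}\label{alphabeta}
\alpha=\frac{\eta+\theta\sigma}{1-\sigma\tau},\qquad
\beta=\frac{\eta\tau+\theta}{1-\sigma\tau},\qquad
\rho=1+\alpha\beta,
\end{equation}
so that $\eta=\alpha-\sigma\beta$ and $\theta=\beta-\tau\alpha$.

Free harnesses were constructed for $\sigma=\eta=0$ in \cite{BW05}, for $\sigma=\tau=0$ in \cite{BW07}, and under the restriction $2+\eta\theta+2\sigma\tau\ge0$ in \cite{BW10}. The whole range $\rho>0$ was covered by Bryc, Matysiak and Weso\l owski \cite{BMW11}, and we know of no other proof in that generality. Their argument distinguishes six cases, two of which are referred to \cite{BW05,BW07}. It locates the continuous part and the atoms of the law of $X_t$, finds connection coefficients between two families of orthogonal polynomials, and verifies an operator commutation relation. Each of these three steps involves a long calculation. Their uniqueness proof rests on the theory of orthogonal martingale polynomials from \cite{BMW07}.

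The purpose of this note is to prove their theorem without these steps. We obtain it in the following form.

\begin{theorem}\label{main}
Let $\eta,\theta\in\RR$, $\sigma,\tau\ge0$, $\sigma\tau<1$, $\gamma=-\sigma\tau$ and $1+\alpha\beta\ge0$. Then there is a Markov process $(X_t)_{t\ge0}$ that satisfies \eqref{cov}, \eqref{linreg} and \eqref{condvar}. Each $X_t$ is bounded, and its law has infinite support if $t>0$ and $1+\alpha\beta>0$. Every process that has moments of all orders and satisfies \eqref{cov}--\eqref{condvar} with these parameters has the same finite dimensional distributions as $(X_t)_{t\ge0}$.
\end{theorem}

This contains \cite[Theorem 1.1]{BMW11}, where $1+\alpha\beta>0$ and the competing processes are assumed to have infinite supports. The proof is completed in Section \ref{s:constr}. Beyond basic probability, it uses only the textbook facts on Cauchy--Stieltjes transforms listed in Section \ref{s:trans}.

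The main obstacle in the construction is that the transition probability from $x$ has variance proportional to
\begin{equation}\label{V}
V(x)=1+\eta x+\sigma x^2=\rho+(x-\beta)(\alpha+\sigma x),
\end{equation}
so the process must never enter the set $\{V<0\}$. Rather than compute the support of a transition probability, we multiply this measure by $V$ and read off from its transform that the product is still a nonnegative measure.

Several ingredients come from earlier work. Defining Markov kernels by their action on resolvents is an idea of Biane \cite{Biane}. For $\sigma=\eta=0$ our martingales are those of \cite{Biane,Anshelevich}, and Bryc \cite{Bryc} used the corresponding transform to verify the Chapman--Kolmogorov equations in that case. Formula \eqref{G} below is a closed form of the continued fraction attached to the recurrence in \cite[Proposition 2.1]{BMW11}. Testing \eqref{linreg} and \eqref{condvar} against a family of martingales is the strategy of \cite{BMW07,BMW11}. Multiplication by $V$ is akin to the reduction formulas for Askey--Wilson functionals in \cite[Section 2]{BSW}, and $V$ also factors out of the generator found in \cite{BW15}. Finally, Lemma \ref{l:product} is a probabilistic version of the $q$-commutation equation of \cite{BMW07}, in the factored form familiar from the totally asymmetric exclusion process \cite{DEHP}.

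\section{Conditional variances and a family of lines}\label{s:lines}

The assumptions of Theorem \ref{main} are in force from now on. For a function $f=(f_r)$ of time and $s<t<u$ define
\[
\opS_{s,t}f=\frac{(1+\sigma s)f_t-(1+\sigma t)f_s}{t-s},\qquad
\opT_{t,u}f=\frac{(u+\tau)f_t-(t+\tau)f_u}{u-t}.
\]
On affine functions these expressions do not depend on $s,t,u$:
\begin{equation}\label{affine}
\opS_{s,t}f=b-\sigma a,\qquad \opT_{t,u}f=a-\tau b\qquad\text{if } f_r=a+br.
\end{equation}

\begin{lemma}\label{l:product}
For a square-integrable process satisfying \eqref{linreg}, condition \eqref{condvar} is equivalent to
\begin{equation}\label{product}
\E\bigl[(\opS_{s,t}X-\alpha)(\opT_{t,u}X-\beta)\bigm|\F_{s,u}\bigr]=\rho.
\end{equation}
\end{lemma}

\begin{proof}
Since $\gamma=-\sigma\tau$, the denominator in \eqref{condvar} is $(1+\sigma s)(u+\tau)$, and
\begin{equation}\label{Q}
Q(a,b)=\rho-(b-\sigma a-\alpha)(a-\tau b-\beta).
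\end{equation}
Let $\varepsilon=X_t-A-Bt$. As $X_r=A+Br$ for $r=s,u$, formula \eqref{affine} gives
\[
\opS_{s,t}X=B-\sigma A+\frac{1+\sigma s}{t-s}\,\varepsilon,\qquad
\opT_{t,u}X=A-\tau B+\frac{u+\tau}{u-t}\,\varepsilon.
\]
By \eqref{linreg} we have $\E[\varepsilon\mid\F_{s,u}]=0$, so the left hand side of \eqref{product} equals
\[
\rho-Q(A,B)+\frac{(1+\sigma s)(u+\tau)}{(t-s)(u-t)}\Var[X_t\mid\F_{s,u}].\qedhere
\]
\end{proof}

The construction uses complex lines $a+bt$ with $Q(a,b)=0$. Guided by \eqref{Q}, for $\zeta\ne0$ we define $a,b$ by
\begin{equation}\label{ab}
a-\tau b=\beta+\zeta,\qquad b-\sigma a=\alpha+\rho/\zeta,
\end{equation}
and set $\ell_t=\ell_t(\zeta)=a+bt$. Explicitly,
\begin{equation}\label{ell}
\ell_t(\zeta)=\frac{(1+\sigma t)(\beta+\zeta+\kappa_t/\zeta)+\alpha(t+\tau)}{1-\sigma\tau},
\qquad \kappa_t=\frac{\rho(t+\tau)}{1+\sigma t}\ge0.
\end{equation}
This is an increasing affine function of the Joukowski map $\zeta+\kappa_t/\zeta$. Hence $\ell_t$ maps
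\[
\Omega_t=\{\zeta:\ \im\zeta>0,\ |\zeta|^2>\kappa_t\}
\]
conformally onto the upper half-plane $\CC_+$. Its inverse $\zeta_t(z)$ extends analytically to all large $|z|$, is real for large real $|z|$, and has a simple pole at infinity. Since $\sigma\tau<1$, the function $t\mapsto\kappa_t$ is nondecreasing, so
\begin{equation}\label{nested}
\Omega_t\subset\Omega_s\qquad\text{for } 0\le s\le t.
\end{equation}

\section{Transition probabilities}\label{s:trans}

The Cauchy--Stieltjes transform of a finite signed measure $\mu$ on $\RR$ is the function $G_\mu(z)=\int(z-y)^{-1}\mu(\dd y)$, $z\in\CC_+$. We need three standard facts, see e.g.\ \cite[Section 3.1]{MS}.
\begin{itemize}
\item[(a)] An analytic function $G$ on $\CC_+$ with $\im G<0$ and $\lim_{y\to\infty}iyG(iy)=1$ is the transform of a probability measure.
\item[(b)] The measures $-\pi^{-1}\im G_\mu(y+i\epsilon)\,\dd y$ converge weakly to $\mu$ as $\epsilon\downarrow0$. In particular, $G_\mu$ determines $\mu$, and $\im G_\mu\le0$ implies $\mu\ge0$.
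\item[(c)] If $\mu_n,\mu$ are probability measures and $G_{\mu_n}\to G_\mu$ pointwise, then $\mu_n\to\mu$ weakly.
\end{itemize}

For $\zeta\in\Omega_t$ and $y\in\RR$ let
\begin{equation}\label{m}
m_t(y;\zeta)=\frac{V(y)}{\ell_t-y}+\alpha+\sigma y
=\frac{V(\ell_t)}{\ell_t-y}+\sigma(\beta-\ell_t).
\end{equation}
The two expressions agree because
\begin{equation}\label{diffV}
V(z)-V(y)=(z-y)\bigl(\eta+\sigma(z+y)\bigr).
\end{equation}
The second one shows that $m_t(\cdot\,;\zeta)$ is bounded. It also gives the following.

\begin{lemma}\label{l:determine}
Fix $t\geq0$. A finite signed measure $\mu$ is determined by $\mu(\RR)$ and the integrals $\int m_t(y;\zeta)\mu(\dd y)$, $\zeta\in\Omega_t$.
\end{lemma}

\begin{proof}
These data determine $G_\mu$ on $\CC_+$ outside the zeros of $V$, hence everywhere.
\end{proof}

The state space will be the closed set $U=\{x\in\RR:V(x)\ge0\}$, which contains $0$.

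\begin{proposition}\label{p:kernel}
For $0\le s<t$ there is a Markov kernel $\PP_{s,t}$ on $U$ such that for every $x\in U$ the measure $\PP_{s,t}(x,\cdot)$ has compact support, mean $x$ and variance $(t-s)V(x)/(1+\sigma s)$, and
\begin{equation}\label{key}
\int m_t(y;\zeta)\,\PP_{s,t}(x,\dd y)=m_s(x;\zeta),\qquad \zeta\in\Omega_t.
\end{equation}
\end{proposition}

\begin{proof}
Fix $x\in U$. For $z\in\CC_+$ put
\begin{equation}\label{G}
\begin{split}
H(z)&=(1+\sigma s)(z-\beta)-\frac{(t+\tau)\rho}{\zeta_t(z)}-(t-s)(\alpha+\sigma x),\\
\frac1{G(z)}&=z-x-\frac{(t-s)V(x)}{H(z)}.
\end{split}
\end{equation}
Since $\im\zeta_t>0$, we have $\im H>0$. Since $V(x)\ge0$, it follows that $\im(1/G)>0$. Near infinity $G$ is analytic, real on the real axis, and
\[
G(z)=\frac1{z-x}+\frac{(t-s)V(x)}{1+\sigma s}\,\frac1{(z-x)^3}+O(z^{-4}).
\]
By (a) and (b), $G$ is the transform of a compactly supported probability measure $\PP_{s,t}(x,\cdot)$ on $\RR$ with the stated mean and variance. By (c), this measure is weakly continuous, hence measurable, in $x$.

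To prove \eqref{key}, write $z=\ell_t(\zeta)$, $w=\ell_s(\zeta)$ and $K=\eta+\sigma(z+x)$. Note that $w\in\CC_+$ by \eqref{nested}. By \eqref{ab}, the slope $b$ of the line satisfies
\[
(1+\sigma s)b=\alpha+\sigma w+\rho/\zeta,\qquad (t+\tau)b=z-\beta-\zeta,\qquad (t-s)b=z-w.
\]
Using these in the three terms of $bH(z)$, we get
\[
bH(z)=\rho+(z-\beta)(\alpha+\sigma w)-(z-w)(\alpha+\sigma x)=V(x)+(w-x)K.
\]
(The middle expression is affine in $w$ with slope $K$, and by \eqref{V} it equals $V(x)$ at $w=x$.) Therefore, by \eqref{G} and \eqref{diffV},
\begin{align*}
\frac{bH(z)}{G(z)}&=(z-x)\bigl(V(x)+(w-x)K\bigr)-(z-w)V(x)\\
&=(w-x)\bigl(V(x)+(z-x)K\bigr)=(w-x)V(z).
\end{align*}
Thus $V(z)G(z)=V(x)/(w-x)+K$. Adding $\sigma(\beta-z)$ to both sides gives \eqref{key}.

It remains to show that $\PP_{s,t}(x,U)=1$. As the mean is $x$, identity \eqref{key} says that
\[
\int\frac{V(y)}{z-y}\,\PP_{s,t}(x,\dd y)=\frac{V(x)}{w-x}.
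\]
Here $z\in\CC_+$ is arbitrary, and the right hand side has nonpositive imaginary part. By (b), the signed measure $V(y)\PP_{s,t}(x,\dd y)$ is nonnegative. Hence $\PP_{s,t}(x,\cdot)$ gives no mass to $\{V<0\}$.
\end{proof}

\section{Quadratic harness property}\label{s:harness}

\begin{proposition}\label{p:harness}
A Markov process on $U$ with $X_0=0$ and transition probabilities $\PP_{s,t}$ satisfies \eqref{cov}, and it satisfies \eqref{linreg} and \eqref{condvar} for all $0\le s<t<u$.
\end{proposition}

\begin{proof}
By Proposition \ref{p:kernel}, each $X_t$ is bounded, and for $s\le t$
\begin{equation}\label{onesided}
\E_s[X_t]=X_s,\qquad \E_s[(X_t-X_s)^2]=\frac{t-s}{1+\sigma s}V(X_s).
\end{equation}
Since $V(0)=1$, this gives \eqref{cov}.

Fix $0\le s<t<u$. For $\zeta\in\Omega_u$ and $0\le r\le u$ let
\[
N_r=\frac{V(X_r)}{\ell_r-X_r},\qquad M_r=m_r(X_r;\zeta)=N_r+\alpha+\sigma X_r.
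\]
By \eqref{key} and \eqref{onesided}, both are martingales on $[0,u]$.

Let $Z$ be a bounded real $\F_u$-measurable random variable. To prove that $\E[Z\mid\F_{s,u}]=0$, it suffices to check that
\begin{equation}\label{test}
\E_s[Z]=0\qquad\text{and}\qquad \E_s[ZM_u]=0\quad\text{for all }\zeta\in\Omega_u.
\end{equation}
Indeed, for $C\in\F_s$ the signed measure $\E[Z\mathbf 1_C\mathbf 1_{\{X_u\in\,\cdot\,\}}]$ then vanishes by Lemma \ref{l:determine}. So for any event $C'$ determined by $(X_r)_{r\ge u}$, the Markov property gives $\E[Z\mathbf 1_C\mathbf 1_{C'}]=\E[Z\mathbf 1_C\Pr(C'\mid X_u)]=0$. The events $C\cap C'$ form a $\pi$-system that generates $\F_{s,u}$.

The definition of $N_r$ and \eqref{V} give
\begin{equation}\label{XN}
X_rN_r=\ell_rN_r-V(X_r),\qquad (X_r-\beta)M_r=(\ell_r-\beta)N_r-\rho.
\end{equation}
Conditioning first on $\F_r$, we see that for $q\le r\le u$
\begin{equation}\label{XM}
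\E_q[X_r-\beta]=X_q-\beta,\qquad \E_q[(X_r-\beta)M_u]=(\ell_r-\beta)N_q-\rho.
\end{equation}
Both right hand sides are affine in $r$. Taking $q=s$, we obtain \eqref{test} for $Z=X_t-\frac{u-t}{u-s}X_s-\frac{t-s}{u-s}X_u$. This proves \eqref{linreg}.

Now let $L=\opS_{s,t}X-\alpha$ and $R=\opT_{t,u}X-\beta$. Take $q=t$ in \eqref{XM} and apply $\opT_{t,u}$ in the variable $r$. By \eqref{affine} and \eqref{ab},
\begin{equation}\label{R}
\E_t[R]=X_t-\beta,\qquad \E_t[RM_u]=\zeta N_t-\rho.
\end{equation}
Since $L=\frac{1+\sigma s}{t-s}(X_t-X_s)-(\alpha+\sigma X_s)$, formulas \eqref{onesided} and \eqref{V} give
\begin{equation}\label{L1}
\E_s[L]=-(\alpha+\sigma X_s),\qquad \E_s[L(X_t-\beta)]=\rho.
\end{equation}
Next, by \eqref{XN} and \eqref{onesided}, for $s\le r\le t$ we have
\[
\E_s[X_rN_t]=\E_s[X_rN_r]=\ell_rN_s-\frac{1+\sigma r}{1+\sigma s}V(X_s).
\]
Apply $\opS_{s,t}$, which sends $1+\sigma r$ to $0$ and $\ell_r$ to $\alpha+\rho/\zeta$. The result is
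\begin{equation}\label{L2}
\E_s[LN_t]=\rho N_s/\zeta.
\end{equation}
As $L$ is $\F_t$-measurable, \eqref{R}--\eqref{L2} yield $\E_s[LR]=\rho$ and
\[
\E_s[LRM_u]=\E_s[L(\zeta N_t-\rho)]=\rho(N_s+\alpha+\sigma X_s)=\rho\,\E_s[M_u].
\]
So \eqref{test} holds for $Z=LR-\rho$. This proves \eqref{product}, and \eqref{condvar} follows by Lemma \ref{l:product}.
\end{proof}

\section{Construction and uniqueness}\label{s:constr}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} Let $0\le s<t<u$ and $x\in U$. By \eqref{key} and \eqref{nested}, the two probability measures
\[
\PP_{s,u}(x,\cdot)\qquad\text{and}\qquad\int_U\PP_{t,u}(y,\cdot)\,\PP_{s,t}(x,\dd y)
\]
both integrate $m_u(\cdot\,;\zeta)$ to $m_s(x;\zeta)$ for all $\zeta\in\Omega_u$. By Lemma \ref{l:determine} they are equal. These are the Chapman--Kolmogorov equations, so there is a Markov process with $X_0=0$ and transition probabilities $\PP_{s,t}$. Each $X_t$ is bounded, and \eqref{cov}--\eqref{condvar} hold by Proposition \ref{p:harness}.

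Suppose that $\rho>0$, $t>0$ and the law of $X_t$ has finite support. Then the function $G$ in \eqref{G} with $s=x=0$ is rational, hence so are $H$ and $\zeta_t$. But $\ell_t$ has no rational inverse, because $\kappa_t>0$ and $\ell_t(\zeta)=\ell_t(\kappa_t/\zeta)$. So the support is infinite.

\smallskip
\emph{Uniqueness.} Let $(X'_t)$ have moments of all orders and satisfy \eqref{cov}--\eqref{condvar}. For a polynomial $W$ in the variables $x_t$, $t\ge0$, put
\[
\delta[W]=\E[W(X)]-\E[W(X')].
\]
By \eqref{cov} and the Cauchy--Schwarz inequality, there is a constant $C_W$ such that
\begin{equation}\label{CS}
\delta[x_0W]=0,\qquad \bigl|\delta[x_tW]-\delta[x_sW]\bigr|\le C_W\sqrt{|t-s|},\qquad s,t\ge0.
\end{equation}
We show that $\delta=0$ by induction on the degree. Degrees $0$ and $1$ are clear, so let $n\ge2$ and assume that $\delta$ vanishes in degrees less than $n$. Consider
\[
\Delta=\delta[x_{t_1}\cdots x_{t_n}],\qquad 0=t_0<t_1<\dots<t_n<t_{n+1}=\infty,
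\]
and put $c_1=0$, $c_2=\dots=c_n=\tau$.

\begin{claim}\label{claim}
For $1\le k\le n$, with the other times fixed, $\Delta/(t_k+c_k)$ does not depend on $t_k\in(t_{k-1},t_{k+1})$.
\end{claim}

\begin{proof}
For $k=1$ let $W=x_{t_2}\cdots x_{t_n}$. Apply \eqref{linreg} to both processes at the times $s<t_1<t_2$, and let $s\downarrow0$ using \eqref{CS}. This gives $\Delta/t_1=\delta[x_{t_2}W]/t_2$.

Assume the claim for some $k<n$. Let $W=\prod_{j\ne k,k+1}x_{t_j}$ and $I=(t_{k-1},t_{k+2})$. Then there is a function $g$ on $I$ such that
\[
\delta[x_rx_vW]=(r+c_k)g_v
\]
for $r<v$ in $I$, and by \eqref{CS} also for $r=v$. Take $s<t<u$ in $I$. The times that occur in $W$ lie outside $(s,u)$, so \eqref{product}, applied to both processes, shows that $\delta$ vanishes on $\bigl((\opS_{s,t}x-\alpha)(\opT_{t,u}x-\beta)-\rho\bigr)W$. Dropping the terms of degree less than $n$ and using \eqref{affine}, we get
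\[
0=\delta\bigl[(\opS_{s,t}x)(\opT_{t,u}x)W\bigr]=(1-\sigma c_k)\,\opT_{t,u}g.
\]
As $\sigma c_k<1$, this means that $g_t/(t+\tau)=g_u/(u+\tau)$, which is the claim for $k+1$.
\end{proof}

By Claim \ref{claim} with $k=n$, as a function of $t_n$ the difference $\Delta$ is a constant multiple of $t_n+\tau$. By \eqref{CS} it is $O(\sqrt{t_n})$ as $t_n\to\infty$. Hence $\Delta=0$. Using \eqref{CS} in one variable at a time, we extend this to equal or zero times, which completes the induction.

Thus $X'$ and $X$ have the same joint moments. In particular $\|X'_t\|_{2n}\le\|X_t\|_\infty$ for all $n$, so $X'_t$ is bounded. By the Weierstrass approximation theorem, the two processes have the same finite dimensional distributions.
\end{proof}

\end{document}
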